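\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[unicode]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\map}{\operatorname{Map}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\gen}{\operatorname{gen}}
\newcommand{\Sc}{\operatorname{Sc}}
\newcommand{\mcc}{\mathcal{C}}
\newcommand{\mco}{\mathcal{O}}
\newcommand{\RA}{\mathcal{RA}}
\newcommand{\sRA}{s\mathcal{RA}}
\newcommand{\Seg}{\mathcal{S}eg}
\newcommand{\act}{\circlearrowright}
\newcommand{\dcos}{\Delta\act\Omega}
\newcommand{\bi}[2]{[#1\act #2]}
\newcommand{\ob}{\mathbf{o}}
\newcommand{\ed}{\mathbf{e}}
\newcommand{\rt}{\mathbf{r}}

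\title[Rigidification of category actions]{An Eilenberg--Zilber structure and a rigidification theorem for category actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bergner and Hackney introduced a generalized Reedy category $\dcos$ for rooted actions of categories on symmetric colored operads, and proved that its planar version is elegant. We show that $\dcos$ itself is an Eilenberg--Zilber category, and determine which of its slices are elegant. We then prove that Segal presheaves on it are Quillen equivalent to simplicial categories, or simplicial groupoids, acting on simplicial colored operads, with arbitrary sets of objects and colors. This was previously known for a group acting on an operad with one color. We also show that the expected analogue of the model structure for quasi-categories does not exist.
\end{abstract}
\maketitle

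\section{Introduction}

Categories are the presheaves on $\Delta$ which satisfy the Segal condition, and colored operads have a similar description in terms of the category $\Omega$ of trees \cite{mw}. Two further facts make these indexing categories useful in homotopy theory. The first is the Eilenberg--Zilber lemma: every element of a presheaf is a degeneracy of a nondegenerate one, in an essentially unique way. The second is rigidification: a presheaf of spaces which satisfies the Segal condition up to homotopy, and has a discrete space of objects, comes from a simplicial category or operad \cite{simpmon}, \cite{cm-simpop}.

In \cite{bh}, Bergner and Hackney construct indexing categories $\Delta\act\Delta$, $\Delta\act\Omega_p$, and $\dcos$ for rooted actions of a category on a category, on a nonsymmetric operad, and on a symmetric operad. They show that the first two are elegant Reedy categories, which by \cite{br} amounts to the Eilenberg--Zilber lemma. For the third they obtain a generalized Reedy structure. In \cite[Theorem 1.3]{bh-segal} they prove rigidification for a simplicial group acting on an operad with one color.

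Our first goal is to remove planarity from the elegance theorem. Automorphisms prevent $\dcos$ from being a strict Reedy category, and in their presence the role of elegance is taken by the EZ-categories of Berger and Moerdijk \cite{bm}. Theorem~\ref{T:ez} says that $\dcos$ is an EZ-category. Its slice over a rooted action is equivalent to an elegant Reedy category exactly when the operad being acted on is $\Sigma$-free (Corollary~\ref{C:slice}), and both elegance theorems of \cite{bh} are instances of this. Results of the same type are known for categories of graphs \cite{hry} and of cubes \cite{campion}.

Our second goal is rigidification with no restriction on objects or colors. Theorem~\ref{T:rigid} gives a Quillen equivalence between Segal presheaves on $\dcos$ and rooted actions of simplicial categories on simplicial colored operads, and a second one for simplicial groupoids. The latter is the many-object form of \cite[Theorem 1.3]{bh-segal}.

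The difficulty with many colors is that acting on an operation can change its output color. Fixing the objects and colors therefore does not produce a multi-sorted algebraic theory, as it does for categories or operads alone. The same phenomenon separates our result from the general theorem of Caviglia and Horel \cite{ch}, which produces strict structures with \emph{spaces} of objects and colors: one cannot make these discrete by choosing a point in each component, since the action need not preserve the choices. We fix instead the whole rooted action formed by the path components. We then reduce to free objects, following Badzioch and Bergner \cite{badzioch}, \cite{multisort}, and filter their nerves, as is done for monoids and operads in \cite{simpmon}, \cite{bh-segal}. The new ingredient is a normal form for the cells of a free rooted action (Proposition~\ref{P:primitive}).

The weak equivalences of rooted actions in Theorem~\ref{T:rigid} are bijective on objects and colors. One would hope to enlarge them to the Dwyer--Kan equivalences, and to find a model by presheaves of sets, as for $\infty$-operads. In Section~\ref{S:limits} we prove that the natural forms of both statements are false.

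\subsection{The category \texorpdfstring{$\Omega$}{Omega}}

We use the following facts from \cite{mw}. A tree $S$, with vertex set $V(S)$ and root $\rt$, generates a free symmetric colored operad $\Omega(S)$. Up to the order of their inputs, its operations are the subtrees of $S$, and each is determined by its source and target. Every map of trees factors as a degeneracy, which collapses some unary vertices, followed by a map which is injective on edges. If $S\to T$ is injective on edges, then $|V(S)|\le |V(T)|$, with equality only for isomorphisms.

A map $S\to T$ sends the vertices of $S$ to subtrees with no vertices in common. It is \emph{active} if it preserves the root and these subtrees contain all vertices of $T$. We write $\eta$ for the tree with no vertices and $C_r$ for the corolla with $r$ leaves. If $H\subseteq T$ is a subtree containing the root edge, then $T/H$ is the result of replacing $H$ by a single vertex. When $H$ is just the root edge, this adds a unary vertex at the bottom of $T$.

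\subsection{EZ-categories}

An \emph{EZ-category} \cite[\S6]{bm} is a small category with a degree function from its objects to $\mathbb N$ such that
\begin{itemize}
\item isomorphisms preserve degree, and all other monomorphisms raise it;
\item every morphism is a split epimorphism followed by a monomorphism; and
\item any two split epimorphisms with the same source have an absolute pushout, that is, a pushout preserved by all functors.
\end{itemize}
Such a category is a dualizable generalized Reedy category, and its presheaves satisfy the Eilenberg--Zilber lemma \cite[\S6]{bm}. If its only isomorphisms are identities, then it is an elegant Reedy category \cite[3.4]{br}.

\subsection{Rooted actions}

The definitions here are from \cite{bh}. A \emph{rooted action} $\mcc\act\mco$ consists of a small category $\mcc$, a symmetric colored operad $\mco$, a \emph{moment} map $\mu$ from colors to objects, and an operation $c\bullet h$ for each morphism $c$ and operation $h$ with $s(c)=\mu(h)$. Here $\mu(h)$ means $\mu(t(h))$. The axioms are
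\begin{gather*}
s(c\bullet h)=s(h),\qquad \mu(c\bullet h)=t(c),\qquad c\bullet\sigma^*h=\sigma^*(c\bullet h),\\
\id\bullet h=h,\qquad c'\bullet(c\bullet h)=(c'c)\bullet h,
\end{gather*}
where $\sigma$ is a permutation. No compatibility with composition in $\mco$ is imposed. We write $\RA$ for the category of rooted actions.

Let $n\ge0$ and let $S$ be a tree. The category $\mcc_{n,S}$ is the disjoint union of $[n]$, with generating arrows $p_i\colon i-1\to i$, and one isolated object $*_e$ for each edge $e\ne\rt$. Put $\mco_{0,S}=\Omega(S)$, with $\mu(\rt)=0$ and $\mu(e)=*_e$. To obtain $\mco_{i,S}$ from $\mco_{i-1,S}$, take each orbit under permutations of an operation $h$ of moment $i-1$, and freely adjoin a color $(i,h)$ of moment $i$ and an operation $p_i\bullet h\colon s(h)\to(i,h)$. This defines a rooted action $\bi nS=\mcc_{n,S}\act\mco_{n,S}$. By induction on $n$, a map $\bi nS\to(\mcc\act\mco)$ is the same as a pair
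\begin{equation}\label{E:univ}
\alpha\colon[n]\to\mcc,\qquad \beta\colon\Omega(S)\to\mco,\qquad\text{with }\mu\beta(\rt)=\alpha(0).
\end{equation}
We also allow $S=\varnothing$, meaning that $[n]$ acts on the empty operad; then only $\alpha$ is present. The category $\dcos$ is the full subcategory of $\RA$ on all these objects.

The set of \emph{generators} of $a=\bi nS$ is $\gen(a)=\{p_1,\dots,p_n\}\sqcup V(S)$. We fix an order on the inputs of each vertex, so that vertices are operations. A \emph{cell} of a rooted action $A$, of \emph{shape} $a$, is a map $a\to A$. The cells form a presheaf $NA$ on $\dcos$, the \emph{nerve} of $A$, and $Fa=Na$ is the presheaf represented by $a$.

\section{The Eilenberg--Zilber structure}

The operad $\mco_{m,R}$ is not generated by a tree, but the part of it above any one color is. The following description refines one used in \cite[\S3]{bh}.

\begin{lem}\label{L:tree}
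For each color $y$ of $\mco_{m,R}$ there are a tree $T_y$ and a map $\iota_y\colon\Omega(T_y)\to\mco_{m,R}$, sending the root to $y$, through which every map $\Omega(S)\to\mco_{m,R}$ sending the root to $y$ factors uniquely. Moreover:
\begin{enumerate}
\item If $y$ is an edge of $R$, then $T_y$ is the part of $R$ above $y$. If $y=(i,h)$, then $T_y=T_{t(h)}/H$, where $H$ is the subtree given by $h$, and the new vertex is sent to $p_i\bullet h$.
\item The edges of $T_y$ have distinct moments. If $\mu(y)=i\in[m]$, then none of these moments lies in $\{i+1,\dots,m\}$, and $|V(T_y)|\le|V(R)|+i$.
\end{enumerate}
\end{lem}

\begin{proof}
The operad $\mco_{m,R}$ is free on the vertices of $R$ and the adjoined operations, and each color is the output of at most one of these. Let $T_y$ consist of the colors and generating operations reached from $y$ by repeatedly passing from output to inputs. Induction on $i$ gives (1), and in particular shows that $T_y$ is a tree. Passing from $T_{t(h)}$ to $T_{(i,h)}$ creates one edge, of moment $i$, and one vertex, so (2) follows. Every operation whose target lies in $T_y$ is a composite of vertices of $T_y$, which gives the factorization.
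\end{proof}

In particular, an operation of $\mco_{m,R}$ is determined by its source and target. Call a morphism $(\alpha,\beta)$ of $\dcos$ \emph{injective} if $\alpha$ is injective on objects and $\beta$ is injective on colors.

\begin{lem}\label{L:mono}
An injective morphism $f=(\alpha,\beta)\colon\bi nS\to\bi mR$ is a monomorphism.
\end{lem}

\begin{proof}
It suffices to show that $f$ is injective on all objects of $\mcc_{n,S}$ and all colors of $\mco_{n,S}$. This is clear if $S=\varnothing$. Otherwise $\beta$ factors through $T_{\beta(\rt)}$. By Lemma~\ref{L:tree}(2), the objects $f(*_e)=\mu\beta(e)$ are distinct from one another and from the values of $\alpha$. So $f$ is injective on objects, and colors with the same image have the same moment.

Suppose that $f$ is injective on the colors of $\mco_{i-1,S}$, and that $(i,h)$ and $(i,h')$ have the same image. Then $\alpha(p_i)\bullet f(h)$ and $\alpha(p_i)\bullet f(h')$ have the same target. By construction, the target of $p_l\bullet k$ determines the orbit of $k$, and $\alpha(p_i)$ is a nonempty composite of arrows $p_l$. Hence $f(h)$ and $f(h')$ lie in the same orbit. By the inductive hypothesis, $h$ and $h'$ have the same target and the same set of inputs, so $(i,h)=(i,h')$.
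\end{proof}

\begin{defn}
The \emph{degree} is given by $d\bi n\varnothing=2n$ and, for a tree $S$, by $d\bi nS=2n+|V(S)|+1$.
\end{defn}

\begin{lem}\label{L:degree}
If $(\alpha,\beta)\colon\bi nS\to\bi mR$ is injective, then $d\bi nS\le d\bi mR$. If equality holds, then $\alpha$ is the identity of $[n]$ and $\beta$ is an isomorphism $S\cong R$.
\end{lem}

\begin{proof}
If $S=\varnothing$, then $n\le m$ and both claims are clear. Otherwise put $y=\beta(\rt)$, so that $|V(S)|\le|V(T_y)|$. If $\mu(y)$ is one of the objects $*_e$, then $n=0$ and $T_y$ misses the root vertex of $R$, so the inequality is strict. If $\mu(y)=i\in[m]$, then $n\le m-i$, and Lemma~\ref{L:tree}(2) gives
\[ d\bi nS\le 2(m-i)+(|V(R)|+i)+1=d\bi mR-i. \]
Equality of degrees thus forces $i=0$, $T_y=R$, $n=m$, and $|V(S)|=|V(R)|$.
\end{proof}

We turn to degeneracies. By \eqref{E:univ}, a map in $\Delta$ preserving $0$ and a map of trees preserving the root together define a morphism of $\dcos$, and such morphisms compose componentwise. Let $a=\bi nS$, and let $U\subseteq\gen(a)$ consist of arrows and unary vertices. Collapsing the members of $U$ gives a morphism $q_U\colon a\to a_U$ of this kind. It has a section $s_U$ of the same kind, which picks the least element in each collapsed class of objects and the edge nearest the root in each collapsed class of edges. Put $e_U=s_Uq_U$.

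\begin{lem}\label{L:pushout}
For any two such sets $U$ and $V$, the object $a_{U\cup V}$ is an absolute pushout of $q_U$ and $q_V$.
\end{lem}

\begin{proof}
The idempotent $e_U$ moves each object of $[n]$ toward $0$, and each edge toward the root, as far as is possible while crossing only members of $U$. An object or edge which is fixed by both $e_U$ and $e_V$ is fixed by $e_{U\cup V}$. Therefore
\begin{equation}\label{E:idem}
(e_Ue_V)^k=e_{U\cup V}\qquad\text{for }k\ge|\gen(a)|.
\end{equation}
Apply an arbitrary functor, which we omit from the notation, and suppose that $xq_U=x'q_V=z$. Then $ze_U=z=ze_V$, so $z=(zs_{U\cup V})q_{U\cup V}$ by \eqref{E:idem}. Since $q_U$, $q_V$, and $q_{U\cup V}$ are split epimorphisms, $zs_{U\cup V}$ is the unique map out of $a_{U\cup V}$ which restricts to $x$ and $x'$.
\end{proof}

\begin{thm}\label{T:ez}
The category $\dcos$ is an EZ-category. Its monomorphisms are the injective morphisms, and its split epimorphisms are the maps $q_U$ followed by isomorphisms.
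\end{thm}

\begin{proof}
Let $f=(\alpha,\beta)$ be a morphism, and let $U$ be the set of generators which it sends to identities. The functor $\alpha$ lands in a linear order, and $\beta$, if present, lands in the tree $T_{\beta(\rt)}$. The factorizations in $\Delta$ and $\Omega$ therefore give $f=f'q_U$ with $f'$ injective. By Lemma~\ref{L:mono}, this is a split epimorphism followed by a monomorphism.

If $f$ is a monomorphism, then $fe_U=f$ gives $e_U=\id$. Thus $U$ is empty and $f$ is injective. Lemma~\ref{L:degree}, applied also to the inverse of $f$ if there is one, now gives the condition on degrees. If $f$ is a split epimorphism, then so is the monomorphism $f'$, which is then invertible. The absolute pushouts are supplied by Lemma~\ref{L:pushout}.
\end{proof}

An operad is \emph{$\Sigma$-free} if no operation is fixed by a nontrivial permutation of its inputs.

\begin{cor}\label{C:slice}
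The category of elements of any presheaf $K$ on $\dcos$ is an EZ-category. It is equivalent to an elegant Reedy category if and only if no element of $K$ is fixed by a nontrivial automorphism. For $K=N(\mcc\act\mco)$, this happens if and only if $\mco$ is $\Sigma$-free.
\end{cor}

\begin{proof}
If an element of $K_a$ factors through $q_U$, then $s_U$ and $e_U$ are morphisms over $K$. If it also factors through $q_V$, then it factors through $q_{U\cup V}$ by \eqref{E:idem}. The preceding two proofs thus apply over $K$. If there are no nontrivial automorphisms, a skeleton is an elegant Reedy category; conversely, a Reedy category has no such automorphisms.

An operation fixed by a nontrivial permutation gives a cell of shape $\bi0{C_r}$ with a nontrivial automorphism. Suppose instead that $\mco$ is $\Sigma$-free. By Lemma~\ref{L:degree}, an automorphism of a cell $(\alpha,\beta)$ is an automorphism of its tree which preserves $\beta$. It fixes the root, and if it fixes the output of a vertex $v$, then it permutes the inputs by a permutation fixing $\beta(v)$. So it fixes every edge.
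\end{proof}

\begin{rem}\label{R:planar}
Let the trivial category act on $\Omega(\eta)$ or on the associative operad. Rooted actions over these two objects are the rooted actions on categories and on nonsymmetric operads, and the corresponding slices are equivalent to $\Delta\act\Delta$ and $\Delta\act\Omega_p$. We thus obtain independent proofs that these are elegant. Our argument does not use the description of morphisms by pairs of maps in $\Delta$ and $\Omega_p$ which appears in the elegance proofs of the arXiv version of \cite{bh}, and which leaves out the morphisms that meet the adjoined colors.

Theorem~\ref{T:ez} also identifies the generalized Reedy cofibrations of simplicial presheaves on $\dcos$. By \cite[\S7]{bm}, they are the \emph{normal} monomorphisms: those for which each nondegenerate element outside the image has trivial stabilizer.
\end{rem}

\section{Nerves and Segal objects}

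Put $\ob=\bi0\varnothing$ and $\ed=\bi0\eta$. Cells of these shapes are objects and colors, and the map $\ob\to\ed$ induces $\mu$. Each generator $g$ of $a=\bi nS$ is a cell $a_g\to a$, where $a_g$ is $\bi1\varnothing$ or $\bi0{C_r}$.

Let $\Sc_0[a]\subseteq Fa$ be generated by the objects of $\mcc_{n,S}$ and the edges of $S$. It is obtained from a coproduct of copies of $F\ob$ by attaching copies of $F\ed$ along $F\ob\to F\ed$. The \emph{Segal core} $\Sc[a]\subseteq Fa$ is generated by $\Sc_0[a]$ and the generators, so that
\begin{equation}\label{E:core}
\Sc[a]=\Sc_0[a]\ \amalg_{\coprod_g\Sc_0[a_g]}\ \coprod_{g\in\gen(a)}Fa_g.
\end{equation}

\begin{prop}\label{P:nerve}
The nerve is fully faithful. A presheaf of sets $K$ is isomorphic to a nerve if and only if $K_a\to\Hom(\Sc[a],K)$ is bijective for every $a$.
\end{prop}

\begin{proof}
Nerves satisfy the condition by \eqref{E:univ}. Suppose that $K$ satisfies it. Its restrictions along $[n]\mapsto\bi n\varnothing$ and $S\mapsto\bi0S$ are the nerves of a category $\mcc$ and an operad $\mco$, by the nerve theorems for $\Delta$ and $\Omega$ \cite[Corollary 2.6]{cm-ds}. The map $\ob\to\ed$ gives $\mu$, and the condition identifies $K_{\bi nS}$ with the set of pairs \eqref{E:univ}. Define $c\bullet h$ by restricting the element $(c,h)$ of $K_{\bi1{C_r}}$ along the cell $p_1\bullet v$, where $v$ is the vertex of $C_r$.

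A map between two presheaves satisfying the condition induces a functor and a map of operads. These commute with $\mu$ and $\bullet$, which were defined by restriction of cells, and they determine the map. This proves full faithfulness, which was first observed in \cite{bh}. It also shows that each element $F\bi nS\to K$ induces maps $\mcc_{n,S}\to\mcc$ and $\mco_{n,S}\to\mco$ commuting with $\mu$ and $\bullet$. Every instance of an axiom for $\mcc\act\mco$ is the image of an instance in some $\bi2{C_r}$, and therefore holds. We obtain a natural map $K\to N(\mcc\act\mco)$, which is bijective by \eqref{E:univ}.
\end{proof}

We regard presheaves of sets as discrete simplicial presheaves. We identify simplicial sets with the presheaves supported on the objects $\bi n\varnothing$, and accordingly write $N\mcc$ for $N(\mcc\act\varnothing)$.

\begin{defn}
A simplicial presheaf $W$ on $\dcos$ is a \emph{Segal object} if $W_\ob$ and $W_\ed$ are weakly equivalent to discrete sets, and the map of homotopy function complexes
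\[ \map^h(Fa,W)\to\map^h(\Sc[a],W) \]
is a weak equivalence for every $a$. It is \emph{grouplike} if, in addition, the spaces $W_n=W_{\bi n\varnothing}$ form a groupoid object \cite[\S6.1.2]{htt}. This means that $W_n\to W_I\times^h_{W_0}W_J$ is a weak equivalence whenever $[n]=I\cup J$ and $I\cap J$ has one element.
\end{defn}

For the rest of this section and all of the next, $W$ is a Segal object which is fibrant in the injective model structure. Thus $\map(-,W)$ computes homotopy function complexes.

\begin{lem}\label{L:product}
The presheaf $\pi_0W$ is the nerve of a rooted action $B_W$, whose acting category is a groupoid if $W$ is grouplike. For a cell $x\colon a\to B_W$, let $W_x$ be the corresponding component of $W_a$. Then
\[ W_x\to\prod_{g\in\gen(a)}W_{x(g)} \]
is a weak equivalence.
\end{lem}

\begin{proof}
The space $\map(\Sc_0[a],W)$ is built from $W_\ob$ and $W_\ed$ by products and homotopy pullbacks. So it is weakly equivalent to the set $\Hom(\Sc_0[a],\pi_0W)$. By \eqref{E:core} and the Segal condition, $W_a$ is weakly equivalent to the disjoint union, over all maps $x\colon\Sc[a]\to\pi_0W$, of the connected spaces $\prod_gW_{x(g)}$. Now apply Proposition~\ref{P:nerve}. If $W$ is grouplike, the condition for $n=2$ passes to $\pi_0$, and shows that all morphisms are invertible.
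\end{proof}

For a simplicial presheaf $K$ with a map to $NB_W$, let
\[ \Gamma(K)\subseteq\map(K,W) \]
be the union of components consisting of the maps over $NB_W$. The functor $\Gamma$ takes colimits to limits, monomorphisms to Kan fibrations, and levelwise weak equivalences to weak equivalences. For a cell $x$ of shape $a$ we have $\Gamma(Fa)=W_x$, and this is contractible if $a$ is $\ob$ or $\ed$. When the map to $NB_W$ is understood, we write $W_g$ for the component determined by a morphism or operation $g$.

A simplicial presheaf $K$ is the homotopy colimit of its presheaves $K_n$ of $n$-simplices. Hence
\begin{equation}\label{E:holim}
\Gamma(K)\simeq\operatorname*{holim}_{[n]\in\Delta}\Gamma(K_n).
\end{equation}

\begin{lem}\label{L:graph}
Let $\mcc$ be the free category on a graph $P$ or, if $W$ is grouplike, the free groupoid on $P$. For any map $N\mcc\to NB_W$, the restriction $\Gamma(N\mcc)\to\prod_pW_p$ to the edges of $P$ is a weak equivalence.
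\end{lem}

\begin{proof}
Regard $P$ as a simplicial subset of $N\mcc$. Its vertices contribute contractible spaces, so $\Gamma(P)\simeq\prod_pW_p$.

The nerve of the free category is obtained from $P$ by attaching, for each path of length $k\ge2$ in order of length, a copy of $\Delta[k]$ along the union of its first and last faces. These two faces meet in $\Delta[k-2]$. By Lemma~\ref{L:product}, $\Gamma$ takes the inclusion of their union to a trivial fibration.

A groupoid object $W_\bullet$ in spaces is equivalent to the \v Cech nerve of $W_0\to|W_\bullet|$ \cite[6.1.3.20]{htt}. Consequently, for a simplicial set $K$,
\[ \map(K,W)\simeq\map(K_0,W_0)\times^h_{\map^h(K_0,|W_\bullet|)}\map^h(K,|W_\bullet|), \]
since this holds for simplices and both sides take homotopy colimits to homotopy limits. If $\mcc$ is the free groupoid, then $P\to N\mcc$ is bijective on vertices and is a weak homotopy equivalence. So $\map(N\mcc,W)\to\map(P,W)$ is a weak equivalence. It lies over the bijection $\Hom(N\mcc,NB_W)\to\Hom(P,NB_W)$, and we pass to fibers.
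\end{proof}

\section{Free rooted actions}

Fix a rooted action $B=\mcc_B\act\mco_B$. Let $\RA_B$ be the full subcategory of $\RA/B$ on the maps which are bijective on objects and colors. Suppose we are given a functor $\mcc\to\mcc_B$ which is bijective on objects, and a set $G$ with a map to the operations of $\mco_B$.

We define \emph{atoms} and \emph{terms} by simultaneous recursion. Each has a \emph{value} in $\mco_B$, and hence a source, a target, and a moment.
\begin{itemize}
\item Each element of $G$ is an atom, with the given value.
\item A term is an operation, possibly an identity, of the free nonsymmetric operad on the atoms and the colors of $B$. Its value is found by composing in $\mco_B$.
\item Let $t$ be a term which is not a single bracket, and let $c$ be a nonidentity morphism of $\mcc$ with $s(c)=\mu(t)$. Then the \emph{bracket} $\langle c,t\rangle$ is an atom. Its value is the result of letting the image of $c$ act on the value of $t$.
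\end{itemize}
With the convention $\langle\id,t\rangle=t$, every term is uniquely of the form $\langle c,t\rangle$ with $t$ not a single bracket. Put $c'\bullet\langle c,t\rangle=\langle c'c,t\rangle$. Let $\mco$ be the free symmetric operad on the atoms. Each of its operations is uniquely a permutation of a term, so $\mco$ is $\Sigma$-free and the action extends to it. We obtain an object $\Phi(\mcc,G)=\mcc\act\mco$ of $\RA_B$.

\begin{lem}\label{L:free}
A map $\Phi(\mcc,G)\to Z$ in $\RA_B$ is the same as a lift to $Z$ of the functor $\mcc\to\mcc_B$, together with a lift of the value of each element of $G$.
\end{lem}

\begin{proof}
Given such lifts $\psi$, we must extend them to terms by composition and by $\psi\langle c,t\rangle=\psi(c)\bullet\psi(t)$. All sources and targets are as required, since they can be computed in $B$. The action axioms in $Z$ show that the extension preserves $\bullet$.
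\end{proof}

By \eqref{E:univ}, lifting a cell of $B$ to an object of $\RA_B$ amounts to lifting each of its generators. Taking $B=\bi mR$ and the identity cell, we see that
\begin{equation}\label{E:repfree}
\bi mR\cong\Phi(\mcc_{m,R},V(R)).
\end{equation}

For the next three results, let $A=\Phi(\mcc,G)$ with $\mcc$ the free category on a graph. The edges of the graph are called \emph{letters}. The brackets are then exactly the terms $p\bullet t$, with $p$ a letter and $t$ any term of moment $s(p)$, and each bracket determines $p$ and $t$.

The \emph{weight} $w$ of a morphism or operation of $A$ is the number of occurrences in it of letters and of elements of $G$. It is additive under composition and under $\bullet$, and it vanishes only on identities. The weight of a cell is the sum of the weights of the images of its generators.

\begin{defn}
A morphism $(\alpha,\beta)\colon\bi nS\to\bi mR$ is \emph{full} if $S\ne\varnothing$, the color $y=\beta(\rt)$ has moment in $[m]$, $\alpha(n)=m$, and the map $S\to T_y$ is active. It is \emph{active} if, in addition, $\mu(y)=0$.

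A cell of $A$ of shape $\bi mR$, with $R\ne\varnothing$, is \emph{expanded} if it sends each $p_i$ to a letter and each vertex to a permutation of an atom. It is \emph{primitive} if, in addition, either $R=\eta$ or the atom at the root vertex belongs to $G$.
\end{defn}

\begin{lem}\label{L:weight}
For a cell $x\colon\bi mR\to A$ and a morphism $f\colon\bi nS\to\bi mR$, we have $w(xf)\le w(x)$. If $x$ is expanded and $S\neq\varnothing$, then equality holds if and only if $f$ is full.
\end{lem}

\begin{proof}
The case $S=\varnothing$ is clear. Otherwise write $f=(\alpha,\beta)$ and $y=\beta(\rt)$, and measure all weights after applying $x$. If $\mu(y)=*_e$, then $\alpha$ is constant and $\beta$ misses the root vertex of $R$. The inequality follows, and it is strict if $x$ is expanded.

Suppose that $\mu(y)=i\in[m]$. By Lemma~\ref{L:tree}(1) and induction on $i$, the vertices of $T_y$ have total weight
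\[ \sum_{v\in V(R)}w(v)+w(p_1)+\dots+w(p_i). \]
The map $\beta$ uses each of these vertices at most once, and $\alpha$ contributes $w(p_{i+1})+\dots+w(p_{\alpha(n)})$. This proves the inequality. If $x$ is expanded, then all arrows $p_l$ and all vertices of $T_y$ have positive weight, so equality holds exactly when all of them are used.
\end{proof}

\begin{prop}\label{P:primitive}
Every cell $z\colon\bi nS\to A$ with $S\ne\varnothing$ factors as $z=xf$ with $x$ primitive and $f$ full. The factorization is unique up to a unique isomorphism.
\end{prop}

\begin{proof}
We use two moves. For the first, spell out the image of each arrow as a path of letters, and substitute into each vertex of $S$ the tree of atoms of its image. This writes $z$ as an active morphism followed by an expanded cell. Since the category and the operad of $A$ are both free, such a factorization is unique up to isomorphism.

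For the second move, let $H\subseteq T$ be a subtree containing the root edge, with corresponding operation $h$. Define
\[ \delta_H\colon\bi k{T/H}\to\bi{k+1}T \]
by the pair consisting of $l\mapsto l+1$ and $\iota_{(1,h)}$. If $x$ is an expanded cell of shape $\bi{k+1}T$, then $x\delta_H$ is expanded, and its root vertex carries the bracket $x(p_1)\bullet x(h)$. Conversely, suppose that the root vertex of an expanded cell carries a bracket $p\bullet t$. Replace that vertex by the tree of atoms of $t$, and place $p$ at the start of the path of letters. This writes the cell as $x\delta_H$ with $x$ expanded. Since the bracket determines $p$ and $t$, this factorization is also unique up to isomorphism.

Now apply the first move to $z$, and then the second for as long as possible. The process stops, because the second move lowers the total weight of the vertices. It ends with $z=xf$ and $x$ primitive. Both moves preserve the weight of the cell, so $f$ is full by Lemma~\ref{L:weight}.

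For uniqueness, let $z=xf$ be any such factorization, with $f=(\alpha,\beta)$ and $x$ of shape $\bi mR$. Put $i=\alpha(0)$ and $y_i=\beta(\rt)$. For $l=i,\dots,1$, write $y_l=(l,h_l)$ and $y_{l-1}=t(h_l)$, and let $H_l\subseteq T_{y_{l-1}}$ be the subtree given by $h_l$. By Lemma~\ref{L:tree}(1) and induction on $l$, the composite
\[ \delta_{H_1}\cdots\delta_{H_l}\colon\bi{m-l}{T_{y_l}}\to\bi mR \]
is given by translation by $l$ and by $\iota_{y_l}$. Hence $f=\delta_{H_1}\cdots\delta_{H_i}f_0$ with $f_0$ active. The cells $x_l=x\delta_{H_1}\cdots\delta_{H_l}$ are expanded, and only $x_0=x$ is primitive. Up to isomorphism, then, $z=x_if_0$ is the first move and the equations $x_l=x_{l-1}\delta_{H_l}$ are the successive second moves. So our factorization is the one constructed above. The isomorphism is unique because cells of $A$ have no nontrivial automorphisms, by Corollary~\ref{C:slice}.
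\end{proof}

\begin{prop}\label{P:freecase}
Let $A=\Phi(\mcc,G)$ with $\mcc$ a free category. For any map $A\to B_W$, the restriction
\begin{equation}\label{E:restrict}
\Gamma(NA)\to\Gamma(N\mcc)\times\prod_{g\in G}W_g
\end{equation}
is a weak equivalence.
\end{prop}

\begin{proof}
Let $K_k(A)\subseteq NA$ consist of $N\mcc$ and all cells of weight at most $k$. It is a subpresheaf by Lemma~\ref{L:weight}. The presheaf $K_0(A)$ is obtained from $N\mcc$ by attaching a copy of $F\ed$ along $F\ob$ for each color. Therefore
\begin{equation}\label{E:base}
\Gamma(K_0(A))\simeq\Gamma(N\mcc).
\end{equation}
We prove by induction on $k\ge1$, for all $A$ and all maps to $B_W$ at once, that restriction gives
\begin{equation}\label{E:induct}
\Gamma(K_k(A))\simeq\Gamma(N\mcc)\times\prod_{g\in G}W_g.
\end{equation}
The result then follows by taking the limit of a tower of fibrations.

Let $b=\bi mR$ with $R\ne\varnothing$, and suppose that $l=|\gen(b)|\ge1$. Let $D_b\subseteq Fb$ consist of the cells which are not full. By \eqref{E:repfree}, our filtration is defined for $b$ itself, and Lemma~\ref{L:weight} gives $D_b=K_{l-1}(b)$.

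Choose one primitive cell $x\colon b\to A$ of weight $k$ from each isomorphism class. For each of them, $1\le l\le k$. By Lemma~\ref{L:weight}, $x$ carries $D_b$ into $K_{k-1}(A)$. By Proposition~\ref{P:primitive}, each cell of $K_k(A)$ not in $K_{k-1}(A)$ is $xf$ for exactly one chosen $x$ and one full $f$. Thus $K_{k-1}(A)\to K_k(A)$ is a pushout of the coproduct of the inclusions $D_b\to Fb$.

Suppose first that $b=\bi0{C_r}$. The chosen cells of these shapes have weight $1$ and correspond to the elements $g$ of $G$. Here $\Gamma(D_b)$ is contractible by \eqref{E:base}, so each such cell contributes a factor $\Gamma(Fb)=W_g$.

In all other cases, either $b=\bi1\eta$ or $l\ge2$. Apply to $b$ the equivalence \eqref{E:base} in the first case, and the inductive hypothesis for $l-1<k$ in the second. We get
\[ \Gamma(D_b)\simeq\Gamma(N\mcc_{m,R})\times\prod_{v\in V(R)}W_v\simeq\prod_{g\in\gen(b)}W_g, \]
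where the second step is Lemma~\ref{L:graph}. By Lemma~\ref{L:product}, restriction from $\Gamma(Fb)$ to the same product is also a weak equivalence. So $\Gamma(Fb)\to\Gamma(D_b)$ is a trivial fibration, and attaching these cells does not change the homotopy type of $\Gamma$. This proves \eqref{E:induct}.
\end{proof}

To treat groupoids, we must drop the assumption that $\mcc$ is a free category. Let $\mcc_\bullet\to\mcc$ be the standard simplicial resolution \cite{dk}. Each $\mcc_n$ is a free category with the same objects as $\mcc$, and the fiber over each morphism of $\mcc$ is a contractible simplicial set. The next argument is modeled on the treatment of free products in \cite{dk}.

\begin{lem}\label{L:resolve}
The map $N\Phi(\mcc_\bullet,G)\to N\Phi(\mcc,G)$ is a levelwise weak equivalence.
\end{lem}

\begin{proof}
The map of rooted actions is bijective on objects and colors, and is a weak equivalence on morphisms. Since every operation is uniquely a permutation of a term, it remains to see that it is a weak equivalence on the simplicial sets of terms. Filter these by the total number of brackets, including nested ones. Simplicial operators do not increase this number, and the terms with no brackets are the same on both sides.

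Define a \emph{pattern} in the same way as a term of $\Phi(\mcc,G)$, except that formal brackets labeled by identities are allowed. Consider a pattern with $k$ brackets, labeled by $c_1,\dots,c_k$. Let $Q_i$ be the fiber of $\mcc_\bullet$ over $c_i$, put $Q=\prod_iQ_i$, and let $Q'\subseteq Q$ be the subset where some coordinate is an identity morphism. Substituting into the pattern, and reading each bracket as $\bullet$, maps $Q$ to the $k$th stage of the filtration and $Q'$ to the previous stage. As the pattern varies, the simplices outside $Q'$ give each term with exactly $k$ brackets exactly once. So the $k$th stage is obtained by attaching the $Q$ along the $Q'$.

The same description holds for $\Phi(\mcc,G)$, with each $Q_i$ replaced by a point. Now $Q$ is contractible. If no $c_i$ is an identity, then $Q'$ is empty on both sides. Otherwise it is a finite union of contractible subsets, all of whose intersections are contractible, and so it is contractible on both sides. The gluing lemma and induction on $k$ complete the proof.
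\end{proof}

\begin{prop}\label{P:general}
The map \eqref{E:restrict} is a weak equivalence for every category $\mcc$.
\end{prop}

\begin{proof}
By Lemma~\ref{L:resolve} and \eqref{E:holim}, it is the homotopy limit of the corresponding maps for $\Phi(\mcc_n,G)$. These are weak equivalences by Proposition~\ref{P:freecase}.
\end{proof}

\section{Rigidification}

Let $\sRA$ be the category of simplicial objects in $\RA$ with constant sets of objects and colors. These are the rooted actions of simplicial categories on simplicial colored operads. Let $\sRA^g$ be the full subcategory in which the acting category is a simplicial groupoid. We apply the nerve in each simplicial degree.

\begin{prop}\label{P:model}
The nerve functor on $\sRA$ has a left adjoint $L$. There is a model structure on $\sRA$ in which
\begin{itemize}
\item the weak equivalences are the maps which are bijective on objects and colors and are weak equivalences on all spaces of morphisms and operations, and
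\item the fibrations are the maps which are Kan fibrations on all these spaces.
\end{itemize}
The same statements hold for $\sRA^g$.
\end{prop}

\begin{proof}
By Proposition~\ref{P:nerve}, $N$ identifies $\sRA$ with the simplicial presheaves which satisfy the Segal condition strictly and are discrete at $\ob$ and $\ed$. For $\sRA^g$ we add the strict groupoid condition. All of these are finite limit conditions. So both subcategories are reflective, closed under filtered colimits, and locally presentable \cite[1.39]{ar}.

Each space $(NA)_a$ is a disjoint union of finite products of spaces of morphisms and operations. The two classes in the statement are therefore the maps whose nerves are levelwise weak equivalences and levelwise fibrations. By the path object argument \cite[2.5, 2.6]{bm-ax}, the projective model structure transfers along $N$ if there are a fibrant replacement functor and functorial path objects for fibrant objects. These are given by applying $\operatorname{Ex}^\infty$ and $(-)^{\Delta[1]}$ levelwise, since both functors preserve finite limits and discrete simplicial sets.
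\end{proof}

Let $\Seg$ be the left Bousfield localization \cite{hirschhorn} of the projective model structure on simplicial presheaves on $\dcos$ at the maps
\[ \Sc[a]\to Fa\quad(a\in\dcos),\qquad Fa\times\partial\Delta[2]\to Fa\times\Delta[2]\quad(a=\ob,\ed). \]
In the second family, $\Delta[2]$ lies in the simplicial direction, and locality says that all loop spaces of $W_a$ are contractible. So the fibrant objects of $\Seg$ are the levelwise fibrant Segal objects. Localizing also at the maps which express the groupoid condition gives a model category $\Seg^g$, whose fibrant objects are the grouplike ones.

\begin{prop}\label{P:unit}
If $X$ is cofibrant, then the unit $X\to NLX$ is a weak equivalence in $\Seg$. The same holds for $\Seg^g$ and the left adjoint with values in $\sRA^g$.
\end{prop}

\begin{proof}
We treat both cases together. In the second, all acting categories are understood to be groupoids, and all Segal objects to be grouplike. By passing to retracts, we may assume that $X$ is a cell complex in the projective structure. Then each $X_n$ is a coproduct $\coprod_iFa_i$ of representable presheaves.

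Put $A=LX$, and let $B=\pi_0A$ be the rooted action obtained by taking components of all spaces of morphisms and operations. Then $A$ is a simplicial object of $\RA_B$. For any other simplicial object $Z$ of $\RA_B$, maps $A\to Z$ over $B$ correspond to maps $X\to NZ$ over $NB$.

Let $\mcc_n$ be the free category, or free groupoid, on the graph whose vertices are the objects of $B$ and whose edges are the generating arrows of all the $a_i$. Let $G_n$ be the disjoint union of the sets of vertices of the trees of the $a_i$. For an object $Z$ of $\RA_B$, a map $X_n\to NZ$ over $NB$ is a choice of lift for each generator of each $a_i$. By Lemma~\ref{L:free}, such maps are represented by $\Phi(\mcc_n,G_n)$. These representing objects form a simplicial object with the universal property of $A$. Hence
\[ A_n\cong\Phi(\mcc_n,G_n), \]
and the unit sends the generators of the $a_i$ to the corresponding generators of $A_n$.

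Let $W$ be an injectively fibrant Segal object. We must show that $\map(NA,W)\to\map(X,W)$ is a weak equivalence. This map lies over
\[ \Hom(NA,NB_W)\to\Hom(X,NB_W), \]
which is a bijection because both sets are $\Hom(A,B_W)$. So it is enough to fix a map $A\to B_W$ and to show that $\Gamma(NA)\to\Gamma(X)$ is a weak equivalence. In each simplicial degree, consider
\[ \Gamma(NA_n)\to\Gamma(X_n)\to\prod_i\prod_{g\in\gen(a_i)}W_g. \]
The second map is a weak equivalence by Lemma~\ref{L:product}. The composite is one by Proposition~\ref{P:general} and Lemma~\ref{L:graph}. So the first map is a weak equivalence, and \eqref{E:holim} finishes the proof.
\end{proof}

\begin{thm}\label{T:rigid}
The nerve is the right adjoint in Quillen equivalences
\[ \Seg\rightleftarrows\sRA\qquad\text{and}\qquad\Seg^g\rightleftarrows\sRA^g. \]
In particular, every Segal object is levelwise weakly equivalent to the nerve of a simplicial category acting on a simplicial colored operad. If it is grouplike, the category may be taken to be a simplicial groupoid.
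\end{thm}

\begin{proof}
Both adjunctions are Quillen before localizing. The nerve of an object of $\sRA$ is a Segal object, because the pullbacks in its strict Segal condition are taken over discrete sets and so are homotopy pullbacks. For the same reason, the nerve of an object of $\sRA^g$ is grouplike. Thus $N$ takes fibrant objects to local objects, and the adjunctions remain Quillen after localizing \cite[Ch.~3]{hirschhorn}.

A local equivalence between Segal objects, grouplike in the second case, is a levelwise weak equivalence. So $N$ both preserves and reflects all weak equivalences. Proposition~\ref{P:unit} then shows that the derived unit is a weak equivalence, and the adjunctions are Quillen equivalences by \cite[1.3.16]{hovey}. For the last assertions, apply Proposition~\ref{P:unit} to a levelwise cofibrant replacement of the given Segal object.
\end{proof}

\begin{rem}
The same criterion applies to the slices over a discrete rooted action and its nerve. By Remark~\ref{R:planar}, we obtain the corresponding Quillen equivalences for $\Delta\act\Delta$ and $\Delta\act\Omega_p$, that is, for actions on simplicial categories and on simplicial nonsymmetric operads.
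\end{rem}

\section{Dwyer--Kan equivalences and presheaves of sets}\label{S:limits}

For categories and operads, one can go on to invert the Dwyer--Kan equivalences, that is, the maps which are weak equivalences on all mapping spaces and essentially surjective after applying $\pi_0$. One can also model the result by simplicial or dendroidal sets \cite{cm-ds}, \cite{cm-simpop}. We show that neither step extends directly to rooted actions.

Let $I$ be the groupoid with objects $0$ and $1$ generated by one arrow $\epsilon\colon0\to1$, and let $\tau$ generate $\mathbb Z/2$. We use the functor $I\to\mathbb Z/2$ sending $\epsilon$ to $\tau$. Categories and monoids are regarded as operads with only unary operations.

\begin{prop}
No model structure on $\sRA$ has the same cofibrations as that of Proposition~\ref{P:model} and has as weak equivalences the maps which are Dwyer--Kan equivalences on both the category and the operad.
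\end{prop}

\begin{proof}
Factor the inclusion of the object $0$, regarded as a map $\ob\to(I\act\varnothing)$, into a cofibration $\ob\to(\tilde I\act\varnothing)$ and a trivial fibration, using Proposition~\ref{P:model}. The cofibration is a Dwyer--Kan equivalence. If the model structure existed, its pushout $\ed\to A$ along $\ob\to\ed$ would be one as well. Every operation of $\pi_0A$ would then be invertible.

Let $\mathbb Z/2$ act on the multiplicative monoid $M=\{0,1\}$ by interchanging its elements. The functor $\tilde I\to I\to\mathbb Z/2$ extends to a map $A\to(\mathbb Z/2\act M)$. Its image contains $\tau\bullet1=0$, which is not invertible.
\end{proof}

\begin{prop}
Consider a model structure on presheaves of sets on $\dcos$ whose cofibrations are either the normal monomorphisms or all monomorphisms. Then the nerve of $\mathbb Z/2$ acting on the group $\mathbb Z/3$ by negation is not fibrant.
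\end{prop}

\begin{proof}
Call a presheaf \emph{linear} if it is supported on the shapes whose tree is linear or empty. These shapes have no nontrivial automorphisms, so every monomorphism of linear presheaves is a cofibration.

Let $J=I\act I$, with $\mu=\id$ and the action given by composition. By \eqref{E:univ}, $NJ$ is linear, and a cell of $J$ of linear shape $\bi nS$ is a function from the objects of $\mcc_{n,S}$ to $\{0,1\}$. So a map from a linear presheaf $K$ to $NJ$ is just a function $K_\ob\to\{0,1\}$. It follows that $K\times NJ\to K$ has the right lifting property with respect to all monomorphisms. Its section given by the constant function $0$ is therefore a trivial cofibration.

Apply this to $K=F\ed$, for which $K\times NJ=NJ$, and to $K=Fb$, where $b=\bi0{C_1}$ has vertex $v$. Include $\ed$ in $b$ as the root. By two-out-of-three, the monomorphism
\[ Fb\amalg_{F\ed}NJ\to Fb\times NJ=N(b\times J) \]
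is a trivial cofibration.

Put $A=\mathbb Z/2\act\mathbb Z/3$, and write $\mathbb Z/3$ additively. Map $b$ to $A$ by $v\mapsto1$. Map $J$ to $A$ by $\epsilon\mapsto\tau$ on the acting category, and by sending every operation to $0$. If $NA$ were fibrant, these maps would extend to $b\times J\to A$, by Proposition~\ref{P:nerve}. In $b\times J$ we have
\[ (\id,\epsilon)\bullet(v,\id)=(v,\epsilon)=(\id,\epsilon)\circ(v,\id). \]
The left side would be sent to $\tau\bullet1=-1$ and the right side to $0+1=1$, a contradiction.
\end{proof}

\end{document}
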